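\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathbf A}
\newcommand{\BH}{\mathbf H}
\newcommand{\BK}{\mathbf K}
\newcommand{\Gh}{\mathfrak h}
\newcommand{\GH}{\mathfrak H}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\vare}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Lifetime of states in an irreversible quantum graph]
{On the lifetime of states in an irreversible quantum graph}
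\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Smilansky's model a particle on a compact metric graph is coupled at one
vertex to a single harmonic oscillator. Above a critical coupling the dynamics
is irreversible. We find the time scale of this irreversibility. For almost
every frequency $\om$, a product state of large energy $E$ keeps its oscillator
energy up to the time $\exp(S+o(E))$, and then escapes. The exponent $S$ is an
explicit elementary function. It depends on the graph only through the degree of
the vertex, under a condition which holds for almost all bond lengths. Its
maximal value is $2\theta\cot\theta\cdot E/\om$, where $\cos\theta$ is the ratio
of the critical coupling to the actual one.

We also obtain a resonance-free region with the optimal exponent, and the
distribution of the resonance widths. Below the critical coupling the oscillator
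energy is nearly conserved for all times. The problem is reduced to the
asymptotics of determinants of Jacobi matrices with meromorphic entries.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a compact connected metric graph with finitely many bonds, and
let $o$ be a vertex of degree $d$. Our subject is the evolution generated by the
operator $\BA=\BA_{\alpha,\om}$ in $L^2(\Gamma\times\R)$ which acts as
\begin{equation}\label{eq}
\CA U=-U''_{xx}+\frac{\om}{2}\bigl(-U''_{yy}+y^2U-U\bigr)
\end{equation}
on functions that are continuous in $x\in\Gamma$ and satisfy
\begin{equation}\label{tran}
\sum U'_x(o,y)=\alpha\,y\,U(o,y),\qquad y\in\R.
\end{equation}
The sum is over the $d$ outgoing derivatives at $o$. At the other vertices we
impose the Kirchhoff condition; at those of degree one the Dirichlet condition
is also allowed. Here $\alpha>0$ is the coupling constant and $\om>0$ is the
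frequency of the oscillator, whose zero-point energy has been subtracted. The
nature of the problem is decided by the number
\[
\mu=\frac{d}{\alpha}\sqrt{\frac{\om}{2}},
\]
which for $\om=1$ is the parameter $s(\alpha)$ of \cite{s2}. The coupling is
called {\sl small} if $\mu>1$ and {\sl large} if $\mu<1$. In the latter case we
write $\mu=\cos\theta$, $0<\theta<\pi/2$.

Smilansky \cite{sm} proposed this model to show that a ``bath'' consisting of
one oscillator can make a compact quantum system irreversible. Its spectral
theory was built by Solomyak \cite{s1,s2,s3} and by Naboko and Solomyak
\cite{ns}; two oscillators were treated by Evans and Solomyak \cite{es}. On a
compact graph the spectrum is discrete for small coupling, and for large
coupling a branch of absolutely continuous spectrum appears. Guarneri \cite{gu}
identified the dynamics behind this branch: the particle collapses onto the
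point of interaction and the energy of the oscillator grows exponentially.
Resonances of the model on the line were studied by Exner, Lotoreichik and
Tater \cite{elt}; see also the survey \cite{ex}.

These results on irreversibility concern the limit $t\to\infty$. They do not
say how long one has to wait, and we know of no estimate of this time at high
energy, from either side. Yet it is this time which shows in what sense one
oscillator replaces a bath. Our aim is to compute it.

Suppose that initially the particle is in an eigenstate of energy $\lambda$ and
the oscillator is in its $n$-th state. Let the total energy $E=\lambda+\om n$ be
large, with $\lambda$ a fixed fraction of it at least. The central result,
Theorem \ref{t1}, says that for large coupling and almost every $\om$ the
oscillator keeps $n+o(E)$ quanta up to the time $\exp(S-o(E))$, and that the
state has escaped at all times after $\exp(S+o(E))$. Here
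\begin{equation}\label{S}
S=\frac{2E}{\om}\cot\theta\,
\arcsin\Bigl(\sin\theta\sqrt{\frac{\lambda}{E}}\Bigr)
-2n\arsinh\Bigl(\cos\theta\sqrt{\frac{\lambda}{\om n}}\Bigr).
\end{equation}
Neither the size nor the topology of $\Gamma$ enters this formula. The longest
lifetime corresponds to $n=0$, when
\begin{equation}\label{Theta}
S=\Theta E,\qquad \Theta:=\frac{2\theta\cot\theta}{\om}.
\end{equation}
So the irreversibility is exponentially slow at high energy, however strong the
coupling is. Theorem \ref{t2} gives the corresponding description of the
resonances, and Theorem \ref{t3} shows that for small coupling the oscillator
keeps its $n+o(E)$ quanta forever.

The mechanism is localization in the oscillator number, although the model
contains no disorder. As in \cite{sm,s2,ns}, we pass to a Jacobi matrix. Its
diagonal entries have poles, and the decay rate of the solutions is obtained by
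moving the energy to the complex plane. This idea comes from the Lloyd and
Maryland models \cite{ll,gfp}. We exclude double resonances by varying a
parameter, as is customary in localization theory, cf.\ \cite{bg}. The relation
between the width of a resonance and the position of a localized eigenfunction
is analogous to that found by Klopp \cite{kl} for random operators, and the
exponential decay law \eqref{exp} is of the type proved by Hunziker \cite{hu}.
None of these results is used in the proofs.

Throughout, $E$ is a large parameter. The letters $C,c$ denote positive
constants which may depend on $\Gamma,\alpha,\om$ and on other quantities
declared to be fixed, but not on $E$. We write $X\preceq Y$ if $X\le E^CY$.
From Section 2 on, $x$ denotes a real value of the spectral parameter.

\section{Operator $\BA$ and Jacobi matrices}

Let $\BH$ be the Laplacian on $\Gamma$ with the above conditions, and with the
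Kirchhoff condition at $o$. Its eigenfunctions which vanish at $o$ do not feel
the coupling. We discard them and work in the orthogonal complement $\Gh$ of
their span. This space has an orthonormal basis of real eigenfunctions $\phi_j$,
with eigenvalues $0\le\lambda_1<\lambda_2<\dots$ and with
$w_j:=\phi_j(o)^2>0$. Put $\tau u=u(o)$, and let $\tau^*$ be the delta function
at $o$, regarded as an element of the space dual to $\dom\BH^{1/2}$. Define
\[
m(z)=\tau(\BH-z)^{-1}\tau^*=\sum_j\frac{w_j}{\lambda_j-z},\qquad
b(z)=\frac1{m(z)},\qquad \beta(z)=-\im b(z).
\]
The zeros $\nu_1<\nu_2<\dots$ of $m$ interlace with the $\lambda_j$, and both
sequences have $O(\sqrt\lambda)$ terms below $\lambda$. As $-b$ is a Herglotz
function, $\beta>0$ in the upper half-plane, $b$ decreases between its poles, and
\begin{equation}\label{herg}
|b(z)|+\beta(z)^{-1}\le C|z|^2,\qquad \im z\ge1.
\end{equation}
For $z\notin\{\nu_j\}$ let $\psi_z=b(z)(\BH-z)^{-1}\tau^*$. Every $u$ such that
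$(\BH-z)u$ is a multiple of $\tau^*$ equals $(\tau u)\psi_z$, and
\begin{equation}\label{psi}
\|\psi_z\|^2=\beta(z)/\im z\quad(\im z>0),\qquad \|\psi_x\|^2=|b'(x)|.
\end{equation}
For $z=\nu_j$ every such $u$ has $\tau u=0$.

\begin{lem}\label{l1}
{\rm(a)} The function $m$ is a quotient of entire functions of order at most
$1/2$, and
\[
b(z)=-id\sqrt z\,\bigl(1+O(e^{-c\im\sqrt z})\bigr),\qquad \im\sqrt z\to+\infty.
\]
{\rm(b)} We have $w_j\le C$, and $\beta(\lambda+i\eta)\ge c\sqrt\eta$ for
$\lambda\ge-\om$, $\eta\ge1$.
\end{lem}

\begin{proof}
Let $k=\sqrt z$. The values of $u=(\BH-z)^{-1}\tau^*$ at the non-Dirichlet
vertices $v$ solve the system
\begin{equation}\label{vert}
k\sum\Bigl(u(v)\cot kl-\frac{u(v')}{\sin kl}\Bigr)=\delta_{v,o}.
\end{equation}
The sum is over the bonds emanating from $v$, $l$ is the length of the bond and
$v'$ is its other end. The matrix of this system is
$-ik\bigl(\operatorname{diag}(\deg v)+O(e^{-c\im k})\bigr)$. This and Cramer's
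rule give (a).

Let $\eta_*=C_1\sqrt{1+|\lambda|}$ with $C_1$ large. For $z=\lambda+i\eta$,
$\eta\ge\eta_*$, part (a) gives $\beta(z)\ge c|z|^{1/2}$ and
$|m(z)|\le C|z|^{-1/2}$. Hence
$w_j\le\eta_*\im m(\lambda_j+i\eta_*)\le C$. Since $\beta(\lambda+i\eta)/\eta$
decreases with $\eta$, we also get $\beta(\lambda+i\eta)\ge c\eta$ for
$\eta\le\eta_*$.
\end{proof}

Expand $U=\sum u_n\chi_n(y)$ in the normalized Hermite functions. Our space
becomes $\GH=\ell^2(\N_0;\Gh)$. We write $c_n=\tau_nU=\tau u_n$, and denote by
$P_I$ the projection onto the components $n\in I$. Then
\eqref{eq} -- \eqref{tran} take the form
\begin{equation}\label{sys}
(\CA U)_n=(\BH+\om n)u_n+(a_nc_{n-1}+a_{n+1}c_{n+1})\tau^*,\qquad
a_n=\alpha\sqrt{n/2}.
\end{equation}
Put $b_n(z)=b(z-\om n)$ and $\beta_n(z)=\beta(z-\om n)$. If $(\CA U)_n=zu_n$ and
$b_n(z)$ is finite, then $u_n=c_n\psi_{z-\om n}$ and
\begin{equation}\label{rec}
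a_nc_{n-1}+b_n(z)c_n+a_{n+1}c_{n+1}=0.
\end{equation}

For a finite interval $I=[p,q]\subset\N_0$ let $\BA_I$ be the operator in
$P_I\GH$ generated by the quadratic form
\begin{equation}\label{form}
\sum_{n\in I}\bigl(\|u_n'\|^2+\om n\|u_n\|^2\bigr)
+2\sum_{n,n-1\in I}a_n\re(c_n\overline{c_{n-1}}).
\end{equation}
The second sum is a form of rank at most $|I|$. So $\BA_I$ has discrete
spectrum, and its counting function differs by at most $|I|$ from that of the
numbers
\[
E_{j,n}=\lambda_j+\om n,\qquad n\in I.
\]
Let $J_I(z)$ be the Jacobi matrix on $I$ with the diagonal entries $b_n(z)$ and
the off-diagonal entries $a_n$. By \eqref{sys},
\[
G_I(k,l;z):=\tau_k(\BA_I-z)^{-1}\tau_l^*=J_I(z)^{-1}(k,l).
\]

The following fact is known for star graphs \cite{s1,ns}. We include a proof for
the general case.

\begin{lem}\label{l2}
The expression \eqref{sys} is essentially self-adjoint on the set of finite
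sequences $U$ with $u_n\in\dom\BH^{1/2}$ and $\CA U\in\GH$. The closure $\BA$
acts as $\CA$ on every $U\in\GH$ with $u_n\in\dom\BH^{1/2}$ and $\CA U\in\GH$.
\end{lem}

\begin{proof}
The operator is real, symmetric and densely defined. Let $\im z>0$ and let $U$
be orthogonal to the range of $\CA-\bar z$. For each $q$ this range contains all
the vectors in $P_{[0,q]}\GH$ orthogonal to $(\BA_{[0,q]}-z)^{-1}\tau_q^*$. So
$P_{[0,q]}U$ is a multiple of the latter vector, whence $\CA U=zU$. By
\eqref{rec} and \eqref{psi},
\[
a_{q+1}\im(\overline{c_q}c_{q+1})=\sum_{n\le q}\beta_n|c_n|^2
=\im z\,\|P_{[0,q]}U\|^2 .
\]
If $U\ne0$, then $|c_qc_{q+1}|\ge cq^{-1/2}$ for large $q$. Since
$\beta_n\asymp n^{-1/2}$ by Lemma \ref{l1}, this contradicts
$\sum\beta_n|c_n|^2<\infty$. The last assertion follows because such a $U$
belongs to the domain of the adjoint operator.
\end{proof}

For small coupling we also need half-lines $I=[p,\infty)$. We have
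$|c_n|^2\le m(-\om n)(\|u'_n\|^2+\om n\|u_n\|^2)$ for $n\ge1$, and
$(a_n+a_{n+1})m(-\om n)\to1/\mu$. So for $\mu>1$ the second sum in \eqref{form}
has relative bound less than one with respect to the first, uniformly in $I$;
this is the argument of \cite[Lemma 2.1]{s2}. Thus $\BA_I$ and $G_I$ are defined,
$\BA_I$ has $O(M^{3/2})$ eigenvalues below $M$, and $\BA_{\N_0}=\BA$. We call
$I$ {\sl admissible} if it is finite, or if it is a half-line and $\mu>1$. The
{\sl levels} of $I$ are the points of
\[
\Sigma_I=\sigma(\BA_I)\cup\{\nu_j+\om n:\ j\ge1,\ n\in I\}.
\]

\begin{lem}\label{l3}
Let $I$ be admissible and $k,l\in I$.

{\rm(a)} For $\im z>0$ we have $|G_I(k,l;z)|\le(\beta_k\beta_l)^{-1/2}$. The same
bound holds for the inverse of any finite symmetric matrix whose imaginary part
is $-\operatorname{diag}(\beta_n)$ with some $\beta_n>0$.

{\rm(b)} Let $k,l,|x|=O(E)$ and $|z-x|\le1$. A normalized eigenfunction with
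eigenvalue $x$ has $|c_k|\preceq1$. If $\dist(z,\sigma(\BA_I))\succeq1$, then
$(\BA_I-z)^{-1}\tau_k^*$, $G_I(k,l;z)$ and their $z$-derivatives are $\preceq1$.
If the distance condition holds for all the eigenvalues but one simple
eigenvalue, the same is true after its pole term is removed.
\end{lem}

\begin{proof}
The sequence $c_n=G_I(n,l;z)$ satisfies $\sum\beta_n|c_n|^2=\im c_l$. For finite
matrices this is immediate. For half-lines both sides equal
$\im z\,\|(\BA_I-z)^{-1}\tau_l^*\|^2$. Hence $|c_l|\le1/\beta_l$ and
$\beta_k|c_k|^2\le1/\beta_l$, which is (a). Summing over an orthonormal basis of
eigenfunctions $U$ with eigenvalues $e$, we get from (a) and \eqref{herg}
\[
\sum\frac{|\tau_kU|^2}{|e-x-i|^2}=\im G_I(k,k;x+i)\preceq1 .
\]
Now (b) follows by comparing the eigenfunction expansions at $z$ and at $x+i$,
since $|e-z|\succeq|e-x-i|$ for the terms retained.
\end{proof}

For $\mu<1$ we shall use transfer matrices. Put
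$\kappa_n^2=\alpha\,(\frac n2)!/(\frac{n-1}2)!$, the factorials being understood
through the gamma function. Then $\kappa_n\kappa_{n-1}=a_n$ and
$\kappa_n^2=a_n(1+\frac1{4n}+O(n^{-2}))$. The substitution
$h_n=(-1)^n\kappa_nc_n$ turns \eqref{rec} into
\[
\binom{h_{n-1}}{h_n}=T_n\binom{h_n}{h_{n+1}},\qquad
T_n=\begin{pmatrix}v_n&-1\\1&0\end{pmatrix},\qquad v_n=\frac{b_n(z)}{\kappa_n^2}.
\]
Suppose that the $v_n$ lie in a small fixed complex neighbourhood of
$[0,1+\mu]\subset(-2,2)$, and put $\zeta_n=v_n/2+i\sqrt{1-v_n^2/4}$. The
eigenvalues of $T_n$ are $\zeta_n^{\mp1}$. The eigenvectors
$(1,\zeta_n^{\pm1})^T$ are uniformly independent and are Lipschitz functions of
$v_n$. Diagonalizing each factor, we obtain
\begin{equation}\label{tr}
\Bigl\|\prod_{n=p}^q\zeta_nT_n\Bigr\|\le
C\exp\Bigl(C\sum_{n=p}^{q-1}|v_{n+1}-v_n|\Bigr)\prod_{n=p}^q\max(1,|\zeta_n|^2).
\end{equation}
Note that $|\zeta_n|=1$ for real $v_n$.

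\section{Lifetimes and resonances}

For $x>0$ and $s\ge0$ define
\[
\gamma(x,s)=\arsinh\Bigl(\mu\sqrt{\Bigl(\frac{x}{\om s}-1\Bigr)_+}\,\Bigr),
\qquad S(x,s)=2\int_s^\infty\gamma(x,s')\,ds'.
\]
Differentiation under the integral shows that $|\partial_xS|\le C$. For $\mu<1$,
integration by parts shows that $S(E,n)$ is given by \eqref{S} with
$\lambda=E-\om n\ge0$. In particular, $S(x,s)\le S(x,0)=\Theta x$. We put
\[
\Delta=\Delta(E)=E^{3/4}\log^2E,\qquad N=\lceil8E/\om\rceil,\qquad P=P_{[0,N]},
\]
and $\Psi_{j,n}=\phi_j\chi_n$. Thus $P$ selects the states in which the energy of
the oscillator is at most about $8E$.

The graph itself should not have states that are extremely weakly coupled to $o$.
For large coupling we therefore assume that, for some $c,L>0$,
\begin{equation}\tag{D}\label{D}
|\lambda_i-\nu_j|\ge c\,\nu_j^{-L}\qquad\text{for all }i,j.
\end{equation}
This holds if the bond lengths are commensurate (for instance, for a segment with
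$o$ at its end, or for a loop). It also holds for almost all bond lengths on any
given graph. Both facts are proved in 7.1.

\begin{thm}\label{t1}
Let $\Gamma$ satisfy \eqref{D} and let $\alpha>0$. For almost every $\om$ such
that $\mu<1$, and every $\vare>0$, there is $C$ with the following property. Let
$E=E_{j,n}\ge C$ and $\lambda_j\ge\vare E$. Put
$\Psi(t)=e^{-it\BA}\Psi_{j,n}$, and let $Q$ be the projection onto the components
$k$ with $|k-n|\le C\Delta$. Then
\begin{align*}
\|Q\Psi(t)\|&\ge1-CE^{-1/16}&&\text{for }\ 0\le t\le\exp(S(E,n)-C\Delta),\\
\|P\Psi(t)\|&\le CE^{-1/16}&&\text{for }\ t\ge\exp(S(E,n)+C\Delta),\\
\|(P-Q)\Psi(t)\|&\le CE^{-1/16}&&\text{for all }\ t\ge0.
\end{align*}
\end{thm}

The last inequality shows that there is no gradual exchange of energy: the
intermediate levels of the oscillator are never appreciably populated.

By {\sl resonances} we mean the poles of the meromorphic continuation of
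$P_{\{0\}}(\BA-z)^{-1}P_{\{0\}}$ from the upper half-plane.

\begin{thm}\label{t2}
For $\Gamma,\alpha,\om$ as in Theorem \ref{t1} the following holds.

{\rm(a)} The continuation exists in a region $\re z>C$, $\im z>-c$, and every
resonance there satisfies
\[
\im z\le-\exp\bigl(-\Theta\re z-C\Delta(\re z)\bigr).
\]

{\rm(b)} For each pair $(j,n)$ as in Theorem \ref{t1} there is a resonance with
$|\re z-E|\le\Delta$ and $\log|\im z|=-S(E,n)+O(\Delta)$. In particular, the
constant $\Theta$ in {\rm(a)} is optimal.

{\rm(c)} For fixed $r>0$, the number of resonances with $E/2\le\re z\le E$ and
$|\im z|\le e^{-rE}$ equals
\[
\#\{(j,n):\ E/2\le E_{j,n}\le E,\ S(E_{j,n},n)\ge rE\}+O(E^{11/8}).
\]

{\rm(d)} For a fixed $\chi\in C^1(\R)$ supported in $[1/2,1]$, all large $E$ and
all $t>0$,
\[
\|Pe^{-it\BA}\chi(\BA/E)P\|\le t^{-1}\exp(\Theta E+C\Delta).
\]
\end{thm}

For $r<\Theta$ the main term in (c) has the order $E^{3/2}$, by the lower bound
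on the number of the $\lambda_j$ given in 7.2.

\begin{thm}\label{t3}
Let $\Gamma$ be arbitrary and $\alpha>0$. For almost every $\om$ such that
$\mu>1$, and every $\vare>0$, there is $C$ such that, with $E$, $\Psi(t)$ and $Q$
as in Theorem \ref{t1},
\[
\sup_{t\in\R}\|\Psi(t)-Q\Psi(t)\|\le CE^{-1/16}.
\]
\end{thm}

All three theorems rest on the following statement about Jacobi matrices, which
needs no assumption on $\Gamma$, $\alpha$ or $\om$. Its proof is postponed to
Section 6.

\begin{thm}\label{t4}
Fix $L>0$. Let $x$ be large, $I=[p,q]\subset[0,x/\om]$, and
$\dist(x,\Sigma_I)\ge x^{-L}$. Then, uniformly in $I$,
\[
\log|G_I(p,q;x)|=-\int_p^q\gamma(x,s)\,ds+O(x^{3/4}\log^2x).
\]
\end{thm}

\section{Eigenfunctions}

The next lemma is the only place where $\om$ has to be typical.

\begin{lem}\label{l4}
Fix $\Gamma$ and $\alpha$. For almost every $\om$ and all integers
$M\ge M_0(\om)$ the following holds. If $I,I'$ are disjoint admissible intervals
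whose finite endpoints do not exceed $M$, then $|e-e'|\ge M^{-9}$ for all levels
$e\in\Sigma_I$, $e'\in\Sigma_{I'}$ not exceeding $M$.
\end{lem}

\begin{proof}
Let $\om$ run over a segment $[\om_1,\om_2]$ on which $\mu\ne1$. The form
\eqref{form} depends on $\om$ only through $\om\sum n\|u_n\|^2$. By the
variational principle, the ordered eigenvalues of $\BA_I$ are functions of $\om$
whose difference quotients lie between $\min I$ and $\sup I$. The same is true of
the levels $\nu_j+\om n$. So, if $I$ lies to the left of $I'$, the difference
quotients of $e'(\om)-e(\om)$ are at least $1$. Therefore $|e-e'|<M^{-9}$ only on
a set of measure at most $2M^{-9}$.

There are $O(M^4)$ pairs of intervals. For each interval, only $O(M^{3/2})$
levels take a value $\le M$, as one sees by counting them at $\om_1$. The total
excluded measure is $O(M^{-2})$, and the Borel -- Cantelli lemma applies.
\end{proof}

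From now on $\om$ is as in Lemma \ref{l4}, and $\mu\neq1$. Let $\Lambda=[0,N]$ if
$\mu<1$ and $\Lambda=\N_0$ if $\mu>1$, and put $\BK=\BA_\Lambda$. Let $\CI$ be the
family of subintervals of $\Lambda$ whose finite endpoints are at most $N$, and
take $M=\lceil N+5E\rceil$.

Let $e\in[E/4,4E]$ be an eigenvalue of $\BK$. We call $I\in\CI$ {\sl regular} if
$\dist(e,\Sigma_I)\ge M^{-9}/3$. By Lemma \ref{l4}, any two non-regular intervals
intersect. Hence the largest of their left endpoints belongs to all of them. We
denote it by $n_e$ and call it the {\sl centre}. Thus
\begin{equation}\label{reg}
\text{every $I\in\CI$ which does not contain $n_e$ is regular.}
\end{equation}

\begin{prop}\label{p1}
Let $U$ be a real normalized eigenfunction of $\BK$ with eigenvalue
$e\in[E/4,4E]$.

{\rm(a)} For $0\le k\le N$ put $U^{(k)}=P_{[k,\infty)}U$ if $k>n_e$, and
$U^{(k)}=P_{[0,k]}U$ if $k<n_e$. Then
\[
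\|U^{(k)}\|^2\le\exp\bigl(-|S(e,k)-S(e,n_e)|+C\Delta\bigr).
\]

{\rm(b)} If $\mu<1$ and \eqref{D} holds, then $e$ is simple, its distance from
the other eigenvalues is $\succeq1$, and $\xi_e:=\tau_NU$ satisfies
\begin{equation}\label{xi}
\log\xi_e^2=-S(e,n_e)+O(\Delta).
\end{equation}
\end{prop}

\begin{proof}
Write $n=n_e$ and $k_0=\lfloor e/\om\rfloor$. For $n\le l<N$ the interval
$I_l=\Lambda\cap(l,\infty)$ is regular, and
$P_{I_l}U=-a_{l+1}c_l(\BA_{I_l}-e)^{-1}\tau^*_{l+1}$. By Lemma \ref{l3},
\begin{equation}\label{tail}
\|P_{I_l}U\|+|c_k|\preceq|c_l|,\qquad n\le l<k\le N.
\end{equation}

Let $n\le l<k\le k_0$. Put $I=[l+1,k]$ and $f=-a_{l+1}c_lG_I(k,l+1;e)$. Solving
the equations on $I$, we find $c_k+a_{k+1}G_I(k,k;e)c_{k+1}=f$. Together with
\eqref{tail} this gives $|f|\preceq|c_k|$. On the other hand, the resolvent
identity for $\BA_{I_l}$ and $\BA_I\oplus\BA_{I_k}$ gives
\[
c_k=-a_{l+1}c_lG_{I_l}(k,l+1;e)=\bigl(1-a_{k+1}G_{I_l}(k,k+1;e)\bigr)f,
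\]
so that $|c_k|\preceq|f|$. By Theorem \ref{t4},
\begin{equation}\label{prof}
|c_k|=|c_l|\exp\bigl(-\tfrac12|S(e,k)-S(e,l)|+O(\Delta)\bigr).
\end{equation}
The same argument works to the left of the centre. It gives the mirror image of
\eqref{tail}, and it gives \eqref{prof} for $k<l\le\min(n,k_0)$.

Now $|c_l|\preceq1$ for all $l\le N$. The function $S(e,\cdot)$ vanishes beyond
$e/\om$ and varies by $O(\log E)$ on any unit interval. So (a) follows from
\eqref{tail} and \eqref{prof}.

We turn to (b). If $c_n=0$, then $U$ vanishes on both sides of $n$ by
\eqref{tail} and its mirror image. Then $u_n$ is an eigenfunction of $\BH$
vanishing at $o$, which is impossible in $\Gh$. So $c_n\ne0$ for every
eigenfunction, and $e$ is simple.

It also follows that $\lambda=e-\om n$ is not a pole of $b$, and \eqref{rec} with
\eqref{tail} gives $|b(\lambda)|\preceq1$. By \eqref{D}, $m'\preceq1$ in a
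neighbourhood of radius $\succeq1$ of each $\nu_j=O(E)$. Since $m(\nu_j)=0$ and
$|m(\lambda)|\succeq1$, we conclude that
\begin{equation}\label{far}
\dist(\lambda,\{\nu_j\})\succeq1.
\end{equation}
The Herglotz representation of $-b$ now gives
$|b'(\lambda)|\preceq\beta(\lambda+i)\preceq1$. By \eqref{psi},
$\|u_n\|\preceq|c_n|$. Hence $1=\|U\|\preceq|c_n|$.

By \eqref{reg} and \eqref{far}, the function
\[
b_n(x)-a_n^2G_{[0,n-1]}(n-1,n-1;x)-a_{n+1}^2G_{[n+1,N]}(n+1,n+1;x)
\]
(terms with empty intervals are omitted) has no poles in a neighbourhood of $e$
of radius $\succeq1$, and it strictly decreases there. By the argument just
given, an eigenfunction with eigenvalue in this neighbourhood has $c_n\ne0$, so
the function vanishes at that eigenvalue. Therefore $e$ is the only one.

Finally, let $l=\max(n,k_0)$. By \eqref{prof} and the bounds on $c_n$,
\[
\log c_l^2=-S(e,n)+O(\Delta).
\]
We have $|c_N|\preceq|c_l|$ by \eqref{tail}. For $k_0<k\le N$ the numbers
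$b_k(e)$ increase with $k$, and $0<b_k(e)\le d\sqrt{\om k}+C$ by Lemma \ref{l1}.
Also $\kappa_k^2$ increases and $\kappa_k^2\asymp\sqrt E$. So
$v_k\in[0,1+\mu]$, and the total variation of $v_k$ is bounded. Applying
\eqref{tr} with the end data $(h_N,0)$, we get $|c_l|\le C|c_N|$. This proves
\eqref{xi}.
\end{proof}

Next we expand the product states in the eigenfunctions of $\BK$.

\begin{lem}\label{l5}
Let $E_{j,n}\in[E/2,E]$. There is a set $\CE$ of eigenvalues of $\BK$ such that
\begin{equation}\label{good}
|e-E_{j,n}|\le E^{3/4},\qquad |S(e,n_e)-S(E_{j,n},n)|\le C\Delta
\qquad(e\in\CE),
\end{equation}
and the spectral measure of $\BK$ in the state $\Psi_{j,n}$ has mass
$O(E^{-1/8})$ outside $\CE$. If $\lambda_j\ge\vare E$, then the normalized
eigenfunctions with $e\in\CE$ satisfy $\|U-QU\|\le e^{-\Delta}$, provided that
the constant in the definition of $Q$ is large enough.
\end{lem}

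\begin{proof}
For an eigenfunction $U$, equation \eqref{sys} gives
\[
(e-E_{j,n})\langle U,\Psi_{j,n}\rangle=\phi_j(o)(a_nc_{n-1}+a_{n+1}c_{n+1}).
\]
Let $\eta=E^{3/4}$. By Lemmas \ref{l1}(b) and \ref{l3}(a), the mass carried by
$|e-E_{j,n}|>\eta$ is at most
\[
\frac{CE}{\eta}\sum_{k=n\pm1,\ k\ge0}\im G_\Lambda(k,k;E_{j,n}+i\eta)
\le CE\eta^{-3/2}=CE^{-1/8}.
\]
There are $O(E^{3/2})$ other eigenfunctions. By Proposition \ref{p1}(a), those
with $|S(e,n)-S(e,n_e)|>C_1\Delta$ have $\|u_n\|\le e^{-\Delta}$ if $C_1$ is
large. The remaining eigenvalues form $\CE$, and \eqref{good} follows from
$|\partial_xS|\le C$.

If $\lambda_j\ge\vare E$, then $\gamma(e,s)\ge c$ for $s\le n+\vare E/(2\om)$.
Hence $|n_e-n|\le C\Delta$ for $e\in\CE$, and the last assertion follows from
Proposition \ref{p1}(a).
\end{proof}

\section{Proof of Theorems \ref{t1} -- \ref{t3}}

Theorem \ref{t3} follows at once from Lemma \ref{l5}, since $\BK=\BA$ for $\mu>1$
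and only $O(E^{3/2})$ eigenfunctions are involved. In the rest of this section
$\mu<1$ and \eqref{D} holds. Put
\[
G(z)=G_\Lambda(N,N;z),\qquad \Phi_z=(\BK-z)^{-1}\tau_N^*.
\]
By $\Phi\otimes\Phi$ we denote the operator $F\mapsto\langle F,\bar\Phi\rangle\Phi$.

\begin{lem}\label{l6}
There is a function $g$, analytic in the strip $E/4\le\re z\le4E$,
$|\im z|\le c$, such that $\im g\ge c\sqrt E$ and $|g|+|g'|\le C\sqrt E$ there,
and for $\im z>0$
\begin{equation}\label{res}
R(z):=P(\BA-z)^{-1}P=(\BK-z)^{-1}+\frac{\Phi_z\otimes\Phi_z}{1/g(z)-G(z)}.
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\re z\le5E$, $|\im z|\le c_0$ and $n\ge N$. By Lemma \ref{l1},
\[
v_n=2\mu\sqrt{1-\frac z{\om n}}\,\Bigl(1-\frac1{4n}+O(n^{-2})\Bigr).
\]
Hence $|v_{n+1}-v_n|\le CN/n^2$. Since $v_n$ is real for real $z$ and
$\partial_zv_n=O(1/n)$, we also have $|\zeta_n|\le1+Cc_0/n$. If $c_0$ is small,
the right-hand side of \eqref{tr} is at most $C(q/p)^{1/2}$ for $q\ge p>N$. Put
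\[
Y_p^{(q)}=\Bigl(\prod_{n=p}^q\zeta_nT_n\Bigr)\binom1{\zeta_q}.
\]
As $\zeta_qT_q$ fixes $(1,\zeta_q)^T$, we have $Y_p^{(p)}=(1,\zeta_p)^T$ and
\[
|Y_p^{(q+1)}-Y_p^{(q)}|\le C(q/p)^{1/2}|\zeta_{q+1}-\zeta_q|
\le CNp^{-1/2}q^{-3/2}.
\]
So $Y_p=\lim_qY_p^{(q)}$ exists, is analytic in $z$, and $|Y_p|\le C$. The formula
\[
(h_{p-1},h_p)^T=\zeta_{N+1}\cdots\zeta_{p-1}Y_p,\qquad p>N,
\]
defines a solution of \eqref{rec} for $n>N$.

For real $z$ the $T_n$ are real and unimodular and $|\zeta_n|=1$. Therefore
$\im(\overline{h_N}h_{N+1})=\lim\im\zeta_q=\sin\theta$. By the Cauchy estimates,
$|h_N|\ge c$ and $\im(h_{N+1}/h_N)\ge c$ in a narrower strip. Thus
\[
g=-a_{N+1}c_{N+1}/c_N=\kappa_N^2h_{N+1}/h_N
\]
has the required bounds.

If $\im z>0$, then $|\zeta_n|\le1-c\im z/n$ for large $n$, so $h_n$ decays like a
power of $n$. By \eqref{psi}, $u_n=c_n\psi_{z-\om n}$ satisfies
$\|u_n\|^2=O(|h_n|^2/n)$, which is summable. Given $F=PF$, solve
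$(\BK-z)U=F+g\,(\tau_NU)\tau_N^*$. This is possible because $\im(1/g-G)<0$, and
the solution is the right-hand side of \eqref{res} applied to $F$. Continue $U$
to $n>N$ by the appropriate multiple of $\{u_n\}$. The resulting vector lies in
$\GH$ and solves $(\CA-z)U=F$. By Lemma \ref{l2} it is $(\BA-z)^{-1}F$.
\end{proof}

Formula \eqref{res} gives the meromorphic continuation. For non-real $z$ the
component $n=0$ of $\Phi_z$ is non-zero, by \eqref{rec}. So the non-real
resonances are exactly the zeros of $1/g-G$. Note that
$\im(1/g)\le-cE^{-1/2}$ in the whole strip.

Let $e$ be an eigenvalue of $\BK$ at distance at most $1$ from $[E/3,3E]$, with
the eigenfunction $U=U_e$ and with $\xi=\xi_e\ne0$. Write
\[
G(z)=\frac{\xi^2}{e-z}+\wt G(z),\qquad
\Phi_z=\frac{\xi U}{e-z}+\wt\Phi_z,\qquad W=\frac1{1/g-\wt G}.
\]
The function $\wt G$ is real on the real axis. By Proposition \ref{p1}(b) and
Lemma \ref{l3}(b), there are disjoint discs $B_e=\{|z-e|\le\rho\}$, with a common
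radius $\rho\succeq1$, in which
\begin{equation}\label{W}
1\preceq\im W\le|W|\preceq1,\qquad
|W'|+\|\wt\Phi_z\|+\|\wt\Phi'_z\|\preceq1 .
\end{equation}
Outside these discs, for $\re z\in[E/3,3E]$ and $|\im z|\le\rho'$ with a suitable
$\rho'\succeq1$, we have $|G'|\preceq1$ and hence $\im(1/g-G)\le-cE^{-1/2}$. So
there are no resonances there. Inside $B_e$,
\[
\frac1g-G=\frac{e-z-\xi^2W}{(e-z)W}.
\]
The poles of the two terms of \eqref{res} at $z=e$ cancel, and the resonances in
$B_e$ are the solutions of $z=e-\xi^2W(z)$. Each of them satisfies $\im z<0$ and
\begin{equation}\label{width}
|z-e|\preceq\xi_e^2,\qquad \log|\im z|=\log\xi_e^2+O(\log E).
\end{equation}
If $|\xi_e|\le E^{-C}$ with $C$ large, the contraction principle shows that $B_e$
contains exactly one resonance, and that it is simple.

In particular, $R(z)$ is continuous up to $[E/3,3E]$. By Stone's formula, the
spectral measure of $\BA$, compressed by $P$, has there the density
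$\varrho(x)=\pi^{-1}\im R(x+i0)$. Outside the discs
$\|\varrho\|+\|\varrho'\|\preceq1$. In $B_e$,
\begin{equation}\label{dens}
\varrho(x)=\frac1\pi\,\frac{\im W(x)}{|e-x-\xi^2W(x)|^2}\;V_x\otimes V_x,\qquad
V_x=\xi U+(e-x)\wt\Phi_x,
\end{equation}
and by \eqref{W}
\begin{equation}\label{den}
|e-x-\xi^2W(x)|\succeq|e-x|+\xi^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $e$ belong to the set $\CE$ of Lemma \ref{l5}. By \eqref{xi} and
\eqref{good},
\begin{equation}\label{xiS}
\log\xi_e^2=-S(E,n)+O(\Delta),
\end{equation}
and $S(E,n)\ge cE$. So $\xi=\xi_e$ is exponentially small. Put
$z_e=e-\xi^2W(e)$ and $X=\{x:|x-e|\le|\xi|^{3/2}\}$. Since $\wt\Phi_x\perp U$, we
get from \eqref{W}, \eqref{dens} and \eqref{den} that on $X$
\[
\varrho(x)U=\frac1\pi\,\frac{|\im z_e|}{|x-z_e|^2}
\bigl(U+O(E^C|\xi|^{1/2})\bigr).
\]
The Poisson kernel here has mass $1-O(E^C|\xi|^{1/2})$ on $X$. Hence the part of
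$U$ with $\BA$-spectrum outside $X$ has norm $O(E^C|\xi|^{1/4})$. Taking the
Fourier transform of the Poisson kernel, we obtain
\begin{equation}\label{exp}
Pe^{-it\BA}U_e=e^{-itz_e}U_e+O(E^C|\xi_e|^{1/4}),\qquad\text{uniformly in }t\ge0.
\end{equation}
By Lemma \ref{l5}, and since $\#\CE=O(E^{3/2})$,
\[
P\Psi(t)=\sum_{e\in\CE}\langle\Psi_{j,n},U_e\rangle\,e^{-itz_e}U_e+O(E^{-1/16}).
\]
The $U_e$ are orthonormal, $\|U_e-QU_e\|\le e^{-\Delta}$, and
$|\im z_e|=\exp(-S(E,n)+O(\Delta))$ for all $e\in\CE$. All three inequalities
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (a) follows from \eqref{width} and \eqref{xi} with $E=\re z$, because
$S(e,n_e)\le\Theta e$. Part (b) follows from \eqref{xiS} and \eqref{width},
because $\CE$ is not empty.

For (c), let $\CA_\pm$ be the sets of pairs $(j,n)$ with
$E_{j,n}\in[E/2+\Delta,E-\Delta]$ and $\pm(S(E_{j,n},n)-rE)\ge C_1\Delta$. Let
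$\CB_\pm$ be the sets of eigenvalues $e\in[E/2+1,E-1]$ of $\BK$ with
$\pm(\log\xi_e^{-2}-rE)\ge\Delta$. If $C_1$ is large, Lemma \ref{l5}, \eqref{xi}
and Bessel's inequality give
\[
(1-CE^{-1/8})\,\#\CA_\pm\le
\sum_{e\in\CB_\pm}\sum_{(j,n)\in\CA_\pm}|\langle\Psi_{j,n},U_e\rangle|^2
\le\#\CB_\pm .
\]
Only $O(\Delta\sqrt E)$ pairs with $E_{j,n}\in[E/2-1,E+1]$ lie outside
$\CA_+\cup\CA_-$. Indeed, there are $O(\sqrt E)$ values of $j$. The inequality
$S(E_{j,n},n)\ge rE/2$ forces $\lambda_j\ge cE$, and for such $j$ the function
\[
S(E_{j,n},n)=\frac2\om\int_0^{\lambda_j}
\arsinh\Bigl(\mu\sqrt{\frac u{\lambda_j+\om n-u}}\Bigr)du
\]
has $n$-derivative at most $-c$.

The number of all eigenvalues of $\BK$ in $[E/2-1,E+1]$ differs by $O(E)$ from the
number of pairs in this range. So it equals
$\#\CA_++\#\CA_-+O(\Delta\sqrt E)$. By \eqref{width}, the number of resonances in
question is at least $\#\CB_+$, and at most the number of these eigenvalues minus
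$\#\CB_-$. Since $\#\CA_\pm=O(E^{3/2})$, this proves (c).

For (d), put $s=|e-x|+\xi^2$. In $B_e$ we have $\|V_x\|\preceq|\xi|+s$ and
$\|V'_x\|\preceq1$. So \eqref{dens} and \eqref{den} give
\[
\|\varrho(x)\|+\|\varrho'(x)\|\preceq s^{-1}+\xi^2s^{-3}.
\]
The integral of the right-hand side over $B_e\cap\R$ is $\preceq\xi_e^{-2}$, and
$\xi_e^{-2}\le\exp(\Theta E+C\Delta)$ for $e\le E+1$. There are $O(E^{3/2})$ discs.
It remains to integrate by parts once in $\int e^{-itx}\chi(x/E)\varrho(x)\,dx$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

In this section $E=x$. Put $D(z)=\det J_I(z)$. By Cramer's rule,
$|G_I(p,q;x)|=a_{p+1}\cdots a_q/|D(x)|$. So we have to prove that
\begin{equation}\label{det}
\log|D(x)|=\sum_{n=p+1}^q\log a_n+\int_p^q\gamma(x,s)\,ds+O(\Delta).
\end{equation}
We compute $D$ at the height $\eta_1=\sqrt E\log^2E$, where the graph looks like
an infinite star. Then we descend to the height $\eta_0=E^{1/4}$, and finally to
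the real axis.

The symmetric matrices with negative definite imaginary part form a convex set of
invertible matrices. On it $\log\det$ has a continuous branch, which we normalize
by $\log\det(-i\mathbf 1_k)=-i\pi k/2$. Put $F(z)=\log D(z)$. Deleting the first
or the last row and column changes $\log\det$ by the logarithm of a Schur
complement, whose argument lies in $(-\pi,0)$. For our matrices with
$\im z\ge1$, $|z|\le CE$, the modulus of this complement lies between $E^{-C}$ and
$E^C$, by \eqref{herg} and Lemma \ref{l3}(a). So each deletion costs $O(\log E)$,
and
\begin{equation}\label{crude}
|F(z)|\le CE\log E,\qquad \im z\ge1,\ |z|\le CE.
\end{equation}

{\sl Step 1: the height $\eta_1$.} Let $z=x+i\eta_1$. For $n\in I$ we have
$\re(z-\om n)\ge0$ and $\im\sqrt{z-\om n}\ge c\log^2E$. Put
$f_n=d|z-\om n|^{1/2}$. By Lemma \ref{l1}(a),
\[
\beta_n(z)\ge cf_n,\qquad |b_n(z)+if_n|\le Cf_n\,\eta_1/|z-\om n|.
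\]
Deform the diagonal entries linearly from $b_n(z)$ to $-if_n$. By Lemma
\ref{l3}(a), $\log\det$ changes by at most
$C\sum_n\eta_1/|z-\om n|=O(\eta_1\log E)$. The modulus of the new determinant is
$K_q$, where
\[
K_n=f_nK_{n-1}+a_n^2K_{n-2},\qquad K_{p-1}=1,\quad K_p=f_p.
\]
Let $\rho_n>0$ solve $\rho_n^2=f_n\rho_n+a_n^2$, and put
$t_n=K_n/(\rho_p\cdots\rho_n)$. Then $t_n$ is a convex combination of $t_{n-1}$
and $(\rho_n/\rho_{n-1})t_{n-2}$. Hence
\[
|\log t_q|\le C\log E+\sum_{n=p+1}^q|\log(\rho_n/\rho_{n-1})|.
\]
The root $\rho_n$ is an increasing function of $(f_n,a_n)$, homogeneous of degree
one, and both sequences $f_n$, $a_n$ are monotone. So the last sum is
$O(\log E)$.

For $n\ge1$ we have $\log(\rho_n/a_n)=\arsinh(f_n/2a_n)$. Replacing $f_n$ by
$d\sqrt{x-\om n}$ turns this into $\gamma(x,n)$. The error is
$O(\sqrt{\eta_1/E})$, because $f_n$ changes by $O(\sqrt{\eta_1})$ and
$d^2(x-\om n)+4a_n^2\ge cE$. As $\gamma$ is monotone in $s$, the sum over $n$
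differs from the integral by $O(\log E)$. Thus \eqref{det} holds with
$D(x+i\eta_1)$ in place of $D(x)$.

\vskip0.2cm
{\sl Step 2: from $\eta_1$ to $\eta_0$.} Let $z=x+i\eta$,
$\eta_0\le\eta\le\eta_1$. The key observation is that $b_n(z+\om)=b_{n-1}(z)$.
Delete the first row and column of $J_I(z+\om)$ and the last row and column of
$J_I(z)$. The two remaining matrices have the same diagonal
$b_p(z),\dots,b_{q-1}(z)$. Their off-diagonal entries are $a_{n+1}$ and $a_n$
respectively. Deform one into the other linearly. By Lemmas \ref{l1}(b) and
\ref{l3}(a), the entries of the inverse matrices are $O(\eta^{-1/2})$. Since
$\sum_{n\le q}(a_{n+1}-a_n)=O(\sqrt E)$, we get
\[
|F(z+\om)-F(z)|\le C\bigl(\log E+\sqrt{E/\eta}\bigr).
\]
By \eqref{crude} and the Cauchy estimates, $|F''|\le CE\eta^{-2}\log E$ on the
segment $[z,z+\om]$. Therefore
\begin{equation}\label{der}
|F'(x+i\eta)|\le C\bigl(\log E+\sqrt{E/\eta}+E\eta^{-2}\log E\bigr).
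\end{equation}
Integration over $\eta$ gives $F(x+i\eta_1)-F(x+i\eta_0)=O(E^{3/4}\log E)$.

\vskip0.2cm
{\sl Step 3: from $\eta_0$ to the real axis.} By Lemma \ref{l1}(a), $D$ is a
meromorphic function of order at most $1/2$. By Hadamard's theorem it is a
constant multiple of the quotient of the genus zero products over its zeros and
its poles. The poles, with their multiplicities, are among the numbers
$\nu_j+\om n$, $n\in I$. A zero which is not one of these numbers is a pole of
$J_I^{-1}$, and so is an eigenvalue of $\BA_I$. Thus all the zeros and poles lie
in $\Sigma_I$.

Let $Z_+$ and $Z_-$ be the sums of $\eta_0/((x-e)^2+\eta_0^2)$ over the zeros $e$
and over the poles $e$ respectively. For fixed $j$, the sum over the points
$e=\nu_j+\om n$ is $O(1)$. It is $O(\eta_0/\nu_j)$ if $\nu_j>2x$. Hence
$Z_-\le C\sqrt E$. Further, by \eqref{der},
\[
|Z_+-Z_-|=|\im F'(x+i\eta_0)|\le C\sqrt E\log E.
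\]
Since $|x-e|\ge E^{-L}$ for $e\in\Sigma_I$, we have
\[
\log\Bigl(1+\frac{\eta_0^2}{(x-e)^2}\Bigr)\le
C\log E\;\frac{\eta_0^2}{(x-e)^2+\eta_0^2}.
\]
The product formula now gives
\[
\bigl|\log|D(x+i\eta_0)|-\log|D(x)|\bigr|\le C\eta_0(Z_++Z_-)\log E\le C\Delta.
\]
This completes the proof of \eqref{det}. \qed

\section{Concluding remarks}

{\bf 7.1.} We verify the claims about condition \eqref{D}. Let $l_1,\dots,l_B$ be
the bond lengths. By \eqref{vert}, $k\,m(k^2)$ is the value at
$(e^{ikl_1},\dots,e^{ikl_B})$ of a rational function $p_1/p_2$ which depends only
on the combinatorics of $\Gamma$. For commensurate lengths it is periodic in $k$.
So its zeros and poles are uniformly separated, and \eqref{D} holds.

In general, take $p_1,p_2$ coprime. Then their common zeros on the torus form a
real algebraic set $Z$ of dimension at most $B-2$. We use two standard facts. The
first is the \L ojasiewicz inequality
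$\dist(\cdot,Z)\le C(|p_1|+|p_2|)^a$ on the torus, with some $a>0$ \cite{bcr}; if
$Z$ is empty, then $|p_1|+|p_2|\ge c$ and there is nothing to prove. The second is
that $Z$ can be covered by $O(\delta^{2-B})$ balls of radius $\delta$ \cite{yc}.

Let $l=(l_1,\dots,l_B)$ run over a fixed box, and let $K$ be a large integer.
Suppose that a zero $k\in[K,K+1]$ of $m(k^2)$ lies within $K^{-2/a}$ of a pole.
Then $\dist(kl,Z)\le C\delta$ on the torus, where $\delta=K^{-2}$. The same then
holds with $k$ replaced by a point of a fixed $\delta$-net in $[K,K+1]$. For each
point of the net this restricts $l$ to a set of measure $O(\delta^2)$. The total
measure is $O(K^{-2})$, and the Borel -- Cantelli lemma gives \eqref{D} for almost
all $l$.

\vskip0.2cm
{\bf 7.2.} An exceptional set of frequencies is really present: on every graph,
Theorem \ref{t2}(d) fails for a dense $G_\delta$ set of $\om$ with $\mu<1$.

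By Lemma \ref{l1}(a) and the Tauberian theorem for the Stieltjes transform,
$\sum_{\lambda_j\le\lambda}w_j\sim2\sqrt\lambda/(\pi d)$. Since $w_j\le C$, for
$\om'<\om''$ and large $k$ there are at least $c\sqrt k$ points $\lambda_j$
between $\nu_1+\om'k$ and $\nu_1+\om''k$. The number of eigenvalues of
$\BA_{[0,n-1]}$ below $\nu_1+\om n$ is
\[
\sum_{k=1}^n\#\{j:\lambda_j<\nu_1+\om k\}+O(n).
\]
For large $n$ it therefore takes different values at $\om'$ and $\om''$. So for
some $\om_0\in[\om',\om'']$ the number $e=\nu_1+\om_0n$ is an eigenvalue of
$\BA_{[0,n-1]}$. Extend the eigenfunction by
$u_n=-a_nc_{n-1}(\BH-\nu_1)^{-1}\tau^*$, and by zero beyond $n$. As
$m(\nu_1)=0$, we have $c_n=0$, and we obtain an eigenfunction $U$ of
$\BA_{\alpha,\om_0}$.

After normalization, $\|(\BA_{\alpha,\om}-e)U\|\le n|\om-\om_0|$. If
$|\om-\om_0|<\exp(-n^2)$, then $U$ survives up to the time $\exp(n^2/2)$. For
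large $n$ this contradicts the bound in Theorem \ref{t2}(d) with $E=4e/3$ and
$\chi(3/4)\ne0$. By Baire's theorem, for a dense $G_\delta$ set of $\om$ this
happens for infinitely many $n$.

\vskip0.2cm
{\bf 7.3.} The proof explains why \eqref{S} is universal. The exponent is computed
at complex energies, where $b(z)\approx-id\sqrt z$ and the particle does not return
to $o$. The rest of the graph affects only the remainder. We do not claim that the
order $E^{3/4}\log^2E$ of this remainder is optimal.

The exponent \eqref{Theta} has the finite limit $2/\om$ as the coupling decreases
to its critical value. Our estimates are not uniform in this limit, and the case
$\mu=1$ is not covered. Nor does the method apply as it stands to several
oscillators, since both \eqref{reg} and Theorem \ref{t4} use the fact that the
oscillator states are arranged along a line.

\end{document}
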